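\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb R/\mathbb Z}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\meas}{meas}
\newcommand{\sumstar}{\sideset{}{^{*}}\sum}

\begin{document}

\title[Forms in many variables without Deligne's estimate]{Forms in many variables \\ without Deligne's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

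\begin{abstract}
Diao and Wurzinger recently established the smooth Hasse principle for integral forms of degree $d \ge 2$ in $n$ variables under the condition
\[
 n - \sigma \ge 2^{d+1} - 3,
\]
where $\sigma$ is the affine dimension of the singular locus.
Their proof depends on the Riemann hypothesis over finite fields.
We give an elementary proof of the same theorem, together with the asymptotic formula behind it.
The new step is a choice of composite denominators for which Parseval's identity and a count of points modulo $p$ supply the required cancellation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Forms in many variables}

Consider a form $F \in \ZZ[\bx]$ of degree $d$ in the variables $\bx = (x_1,\ldots,x_n)$, and denote by $\sigma$ the dimension of the affine variety $\nabla F = \mathbf 0$ over $\overline{\QQ}$.
One says that $F = 0$ satisfies the smooth Hasse principle if $F$ has a nonsingular zero over $\QQ$ as soon as it has one over each completion of $\QQ$.
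A classical theorem of Birch \cite{Bir62} guarantees this for $n - \sigma > (d-1)2^d$.

Van der Corput differencing has led to several reductions of this threshold.
For quartic forms, Birch's value $49$ was lowered to $41$ by Browning and Heath-Brown \cite{BHB09} and to $30$ by Marmon and Vishe \cite{MV19}.
In general degree, the factor $d-1$ was replaced by $d - \frac12\sqrt d$ by Browning and Prendiville \cite{BP17}, and by $d - \sqrt d + O(1)$ by Diao and Wurzinger \cite{DW26a}.
The last two authors then replaced it by a constant \cite[Theorem~1.1]{DW26b}.

The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[Diao--Wurzinger]\label{thm:main}
If $F \in \ZZ[x_1,\ldots,x_n]$ is a form of degree $d \ge 2$ with
\[
 n - \sigma \ge 2^{d+1} - 3,
\]
then $F = 0$ satisfies the smooth Hasse principle.
\end{theorem}

We also recover their asymptotic formula.
Fix a smooth function $\omega\colon \RR^n \to [0,1]$, not identically zero, whose support is a compact subset of $(-1,1)^n$ containing no zero of $\nabla F$.
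With $e(t) = \exp(2\pi i t)$, set
\[
 S(\alpha) = \sum_{\bx \in \ZZ^n}\omega(\bx/B)e(\alpha F(\bx)),
 \qquad
 N_\omega(B) = \int_{\TT}S(\alpha)\dd\alpha,
\]
so that $N_\omega(B)$ counts the integral zeros of $F$ with weight $\omega(\bx/B)$.
For $F$ as in Theorem~\ref{thm:main} we shall obtain
\begin{equation}\label{eq:asymptotic}
 N_\omega(B) = \mathfrak S\,\mathfrak J_\omega B^{n-d} + O(B^{n-d-\eta})
\end{equation}
with some $\eta = \eta(d,n) > 0$.
Here $\mathfrak S$ and $\mathfrak J_\omega$ are the usual singular series and integral, recalled in \eqref{eq:factors}, and both are absolutely convergent.

\subsection{An elementary proof}

The argument of \cite{DW26b} bounds $S(\alpha)$ near fractions with denominator $pm_1\cdots m_k$, and shows by a second moment that such fractions come close to most $\alpha$.
Each factor $m_i$ is removed by differencing along multiples of $m_i$.
This \emph{dilated differencing} descends from the $q$-analogue of van der Corput's method, developed in many variables by Heath-Brown \cite{HB94} and iterated by Marmon \cite{Mar16}.
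What remains is an incomplete sum to a prime modulus $p \ge B$.
It is treated in \cite[Lemma~2.3]{DW26b} by passing to nonsingular linear sections of bounded height and applying Deligne's estimate \cite{Del74} on each of them.
Wang's extension to inhomogeneous polynomials \cite[Theorem~2.5]{Wan26} relies on the same lemma.

One cannot avoid this step just by differencing further.
Doing so saves at most a factor $B^{(n-\sigma)/2^{d-1}}$, which is less than $B^4$ at the threshold of Theorem~\ref{thm:main}, whereas a saving of $B^d$ is needed for typical $\alpha$.

We keep the differencing and the second moment, but we replace the prime $p$ by a composite number of one of the shapes
\[
 p\,mm', \qquad p_1p_2p_3p_4\,mm', \qquad p^2mm'.
\]
The complete sums that arise from Poisson summation then factorize.
Parseval's identity disposes of the factors to the moduli $m$ and $m'$, whatever the polynomial may be.
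The other factors are Gauss sums in the first case, cubic sums of which only a fourth moment is needed in the second, and sums modulo $p^2$ in the third.
Each can be estimated in a few lines.
The third shape works in every degree but gives fewer denominators, and the first two cover the range in which this loss matters.

Table~\ref{tab:comparison} lists the inputs that are removed.
Besides basic Fourier analysis, our minor arc estimate uses only Chebyshev's bounds for primes, Weyl's inequality in one variable, and three standard facts about the dimension of a variety.

\begin{table}[ht]
\small
\begin{tabular}{l|l|l}
step & in \cite{DW26b} & here\\
\hline
complete sums & Deligne's estimate & orthogonality and point counts\\
singular leading forms & section lemma of \cite{MV19} & no separate treatment\\
maximum on minor arcs & Birch's bound, via \cite{BP17} & Weyl's inequality in one variable
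\end{tabular}
\vspace{1em}
\caption{Inputs to the two proofs of Theorem~\ref{thm:main}.}\label{tab:comparison}
\end{table}

The results on polynomial covers in \cite[Theorems~1.2 and~1.3]{DW26b} depend on Deligne's estimate only through the statement reproved below as Proposition~\ref{prop:metric}.
They therefore become independent of that estimate as well.

\subsection*{Overview of the paper}

Section~\ref{sec:differencing} constructs many denominators near which $S(\alpha)$ is small.
The new idea is contained in Lemma~\ref{lem:base}.
Section~\ref{sec:exceptional} converts the number of these denominators into a bound for the measure of the set where $S(\alpha)$ is large, and Section~\ref{sec:circle} deduces Theorem~\ref{thm:main}.
Apart from the use of Weyl's inequality, the last two sections follow \cite[Sections~3 and~4]{DW26b}.
No result of that paper is assumed.

\subsection*{Notation}
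We always take $B \ge 64$.
Implied constants are allowed to depend on $F$, $\omega$ and the arbitrary positive number $\ve$, whose value may change between occurrences.
In particular, they never depend on the coefficients of the auxiliary polynomials $g$ and $G$.
The symbol $|\bx|$ stands for the maximum norm, and $\|t\|$ for the distance from $t$ to $\ZZ$.
A star restricts a sum to reduced residues.

\subsection*{AI Declaration}
This paper was written by an AI system.
The proof has not been formalized.

\section{Differencing with composite denominators}\label{sec:differencing}

Fix $T$ with $1 \le T \le B^{1/2}$.
As in \cite{BP17} and \cite{DW26b}, the successive differences will have lengths
\[
 H_i = T^{2^i} \qquad (i \ge 0).
\]
This section is devoted to the following pointwise estimate.

\begin{proposition}\label{prop:pointwise}
There is a set $\mathcal Q$ of positive integers $q \ll B^d$, each having at most $d+3$ distinct prime factors, such that
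\begin{equation}\label{eq:Q-count}
 \#\mathcal Q \gg B^{d-\ve}T^{-(2^d-2)}
\end{equation}
and such that
\begin{equation}\label{eq:pointwise}
 |S(\alpha)| \ll B^nT^{-(n-\sigma)}
\end{equation}
whenever $\|\alpha - a/q\| \le B^{-d}$ with $q \in \mathcal Q$ and $(a,q) = 1$.
\end{proposition}

We first collect the geometry.
For a form $G$ of degree $j \ge 2$ in $n$ variables over a field, let $r(G)$ be the codimension of $\{\nabla G = \mathbf 0\}$ in $\mathbb A^n$ over the algebraic closure.
We allow $G = 0$, in which case $r(G) = 0$.
If $G$ is integral, $r_p(G)$ denotes this codimension for the reduction of $G$ modulo a prime $p$.
We use three standard facts.

\begin{enumerate}
\item[(G1)] Closed cones $V,V' \subset \mathbb A^N$ satisfy $\dim(V \cap V') \ge \dim V + \dim V' - N$.
This is the affine dimension theorem \cite[Proposition~I.7.1]{Har77}.
\item[(G2)] Given $n$, $j$ and $t$, there are finitely many integral polynomials in the coefficients of $G$ whose simultaneous vanishing is equivalent, over any field, to $r(G) \le t$.
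This is the semicontinuity of fibre dimension \cite[Corollaire~13.1.5]{EGA}, applied over $\ZZ$ to the family of subschemes $\nabla G = \mathbf 0$ of $\mathbb P^{n-1}$.
\item[(G3)] If $V \subset \mathbb A^n$ is defined over $\mathbb F_p$ by polynomials of bounded degree and $1 \le H \le p$, then $O(H^{\dim V})$ vectors $\bu \in \ZZ^n$ with $|\bu| \le H$ reduce to a point of $V$.
See \cite[Lemma~4]{BHB09}.
\end{enumerate}

Since $r(F) = n - \sigma$, one of the polynomials in (G2) for $t = n-\sigma-1$ does not vanish at $F$.
Hence $r_p(F) \ge n - \sigma$ for all large $p$.

Our first lemma controls $r_p$ under differentiation in a varying direction.
It corresponds to \cite[Lemma~2.4]{DW26b}, and the dimension count in its proof is that of \cite[Lemma~2]{HB94} and \cite[Lemma~1]{BHB09}.

\begin{lemma}\label{lem:directions}
If $G$ is an integral form of degree $j$ with $3 \le j \le d$, and if $p > d$ and $1 \le H \le p$, then
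\[
 H^{-n}\sum_{|\bu| \le H}H^{-r_p(\bu\cdot\nabla G)} \ll H^{-r_p(G)}.
\]
\end{lemma}

\begin{proof}
Work over $\overline{\mathbb F}_p$ and write $r = r_p(G)$.
The gradient of $\bu\cdot\nabla G$ is $\nabla^2G(\bx)\bu$, where $\nabla^2G$ is the Hessian matrix.
Since $\nabla^2G(\bx)\bx = (j-1)\nabla G(\bx)$, the cone
\[
 W = \{(\bu,\bx) \in \mathbb A^{2n} : \nabla^2G(\bx)\bu = \mathbf 0\}
\]
meets the diagonal in a set of dimension $n - r$.
Thus $\dim W \le 2n - r$ by (G1).

By (G2), the set $V_t = \{\bu : r(\bu\cdot\nabla G) \le t\}$ is defined by polynomials of bounded degree.
The fibres of $W$ above $V_t$ have dimension at least $n - t$, so $\dim V_t \le n + t - r$.
By (G3), the expression in the lemma is therefore
\[
 \ll H^{-n}\sum_{t=0}^n H^{n+t-r}H^{-t} \ll H^{-r}. \qedhere
\]
\end{proof}

For $g \in \ZZ[\bx]$, $\bh \in \ZZ^n$ and a positive integer $\ell$, consider the normalized complete sum
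\[
 E_\ell(g;\bh) = \ell^{-n}\sum_{\bx \bmod \ell}e\Big(\frac{g(\bx) + \bh\cdot\bx}{\ell}\Big).
\]
For every $g$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
 \sum_{\bh \bmod \ell}|E_\ell(g;\bh)|^2 = 1.
\end{equation}
The only further information we need is contained in the next lemma.
Its proof uses classical devices, namely squaring out in (i) and (ii), and stationary phase modulo $p^2$ in (iii).

\begin{lemma}\label{lem:complete}
Let $g \in \ZZ[\bx]$ have degree at most $j$, where $2 \le j \le d$, and let $G$ be its part of degree $j$.
Let $p > d$ and $r = r_p(G)$.
\begin{enumerate}
\item[(i)] If $j = 2$, then $|E_p(g;\bh)| \le p^{-r/2}$ for all $\bh$.
\item[(ii)] If $j = 3$, then $\sum_{\bh \bmod p}|E_p(g;\bh)|^4 \ll p^{-r}$.
\item[(iii)] For any $j$, we have $|E_{p^2}(g;\bh)| \ll p^{-r}$ for all $\bh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the square gives
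\begin{equation}\label{eq:square}
 |E_p(g;\bh)|^2 = p^{-n}\sum_{\bu \bmod p}D(\bu)\,e(\bh\cdot\bu/p),
\end{equation}
where
\[
 D(\bu) = p^{-n}\sum_{\bx \bmod p}e\Big(\frac{g(\bx+\bu) - g(\bx)}{p}\Big).
\]

(i) Here $g(\bx+\bu) - g(\bx)$ equals $\bx\cdot\nabla G(\bu)$ plus a term independent of $\bx$.
So $|D(\bu)| = 1$ for the $p^{n-r}$ solutions of the linear system $\nabla G(\bu) \equiv \mathbf 0 \pmod p$, and $D(\bu) = 0$ otherwise.
Now use \eqref{eq:square}.

(ii) Here $g(\bx+\bu) - g(\bx)$ has degree at most $2$ and quadratic part $\bu\cdot\nabla G$.
Apply Parseval's identity to \eqref{eq:square}, then part (i), and then Lemma~\ref{lem:directions} with $H = p$.
This yields
\[
 \sum_{\bh \bmod p}|E_p(g;\bh)|^4 = p^{-n}\sum_{\bu \bmod p}|D(\bu)|^2
 \le p^{-n}\sum_{\bu \bmod p}p^{-r_p(\bu\cdot\nabla G)} \ll p^{-r}.
\]

(iii) We have $g(\bx + p\by) \equiv g(\bx) + p\,\by\cdot\nabla g(\bx) \pmod{p^2}$.
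Summing over $\by \bmod p$ first, we find that
\[
 |E_{p^2}(g;\bh)| \le p^{-n}\#\{\bx \in \mathbb F_p^n : \nabla g(\bx) + \bh = \mathbf 0\}.
\]
Homogenize these $n$ equations to degree $j-1$ with a new variable $x_0$.
The resulting cone in $\mathbb A^{n+1}$ meets $x_0 = 0$ in $\{\nabla G = \mathbf 0\}$, so its dimension is at most $n-r+1$ by (G1).
Its slice $x_0 = 1$ thus has dimension at most $n - r$, and has $O(p^{n-r})$ points over $\mathbb F_p$ by (G3).
\end{proof}

We pass to incomplete sums.
By a \emph{weight} we mean a smooth function $w\colon\RR^n \to \mathbb C$, supported in $[-1,1]^n$, whose derivatives of orders $0,\ldots,n+1$ are $O(1)$.
Estimates involving $w$ depend on it only through this bound.
Put
\[
 \Sigma(w,g;q) = B^{-n}\sum_{\bx \in \ZZ^n}w(\bx/B)\,e(g(\bx)/q).
\]

For $Y \ge 1$ we write $p \sim Y$ to mean that $p$ is a prime in $(cY,2cY]$.
The constant $c = c(F) > d$ is chosen so large that $r_p(F) \ge n-\sigma$ for all $p > c$, and that each of these intervals contains at least twelve primes.
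By Chebyshev's bounds this is possible, and the number of $p \sim Y$ is $\gg Y/\log(2Y)$.

Given $2 \le j \le d$ and $1 \le H \le B^{1/2}$, a \emph{base modulus} for $(j,H)$ is an integer $q$ of the following shape, in which different symbols denote different primes:
\[
\begin{array}{lllll}
 \text{(i)} & q = p\,mm', & p \sim H^2, & m,m' \sim B/H^2, & \text{if } j = 2;\\[3pt]
 \text{(ii)} & q = p_1p_2p_3p_4\,mm', & p_\nu \sim H, & m,m' \sim B/H^3, & \text{if } j = 3,\ H \le B^{1/3};\\[3pt]
 \text{(iii)} & q = p^2mm', & p \sim H, & m,m' \sim B/H^2, & \text{otherwise}.
\end{array}
\]
In every case $q \asymp B^2/H^2$.
Once $q$ is fixed, we let $\mathcal P$ be $\{p\}$ or $\{p_1,\ldots,p_4\}$ as appropriate, and we put
\[
 \rho(G) = \min_{p \in \mathcal P}r_p(G).
\]
Note that all primes in $\mathcal P$ exceed both $c$ and $H$.

\begin{lemma}\label{lem:base}
Let $q$ be a base modulus for $(j,H)$ and let $w$ be a weight.
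If $g \in \ZZ[\bx]$ has degree at most $j$, and $G$ is its part of degree $j$, then
\[
 |\Sigma(w,g;q)| \ll H^{-\rho(G)}.
\]
\end{lemma}

\begin{proof}
Put $X = B/H^2$, so that $q \asymp BX$.
Poisson summation in each residue class modulo $q$, together with the bound $\widehat w(\boldsymbol\xi) \ll (1+|\boldsymbol\xi|)^{-n-1}$, gives
\begin{equation}\label{eq:poisson}
 \Sigma(w,g;q) = \sum_{\bh \in \ZZ^n}\widehat w(B\bh/q)E_q(g;\bh)
 \ll \sum_{\bh \in \ZZ^n}\frac{|E_q(g;\bh)|}{(1+|\bh|/X)^{n+1}}.
\end{equation}
If a function $K \ge 0$ on $\ZZ^n$ is periodic modulo an integer $t \ge X$, then
\begin{equation}\label{eq:periodic}
 \sum_{\bh \in \ZZ^n}\frac{K(\bh)}{(1+|\bh|/X)^{n+1}} \ll \sum_{\bh \bmod t}K(\bh).
\end{equation}
Indeed, on writing $\bh = \bb + t\by$ with $|\bb| \le t/2$ we have $|\bh|/X \ge |\by|/2$, and the sum over $\by \in \ZZ^n$ converges.

Let $\ell$ run over the prime powers exactly dividing $q$, and write $1/q \equiv \sum_\ell b_\ell/\ell \pmod 1$ with $(b_\ell,\ell) = 1$.
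By the Chinese remainder theorem,
\[
 |E_q(g;\bh)| = \prod_\ell K_\ell(\bh), \qquad K_\ell(\bh) = |E_\ell(b_\ell g;b_\ell\bh)|.
\]
The function $K_\ell$ is periodic modulo $\ell$.
Multiplication by a unit permutes the residues $\bh$ and does not change $r_p(G)$, so \eqref{eq:parseval} and Lemma~\ref{lem:complete} apply to the $K_\ell$.

In cases (i) and (iii), the corresponding parts of Lemma~\ref{lem:complete} bound $K_p$ and $K_{p^2}$ respectively by $O(H^{-\rho(G)})$.
Hence
\[
 |E_q(g;\bh)| \ll H^{-\rho(G)}\big(K_m(\bh)^2 + K_{m'}(\bh)^2\big).
\]
As $m,m' \ge X$, the lemma follows from \eqref{eq:poisson}, \eqref{eq:periodic} and \eqref{eq:parseval}.

In case (ii), the inequality of arithmetic and geometric means gives
\[
 |E_q(g;\bh)| \le \big(K_m(\bh)^2 + K_{m'}(\bh)^2\big)\sum_{p \in \mathcal P}K_p(\bh)^4.
\]
The product $K_m^2K_p^4$ is periodic modulo $mp$, and $mp \ge X$.
Since $m \ne p$, its sum over a period is
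\[
 \sum_{\bh \bmod m}K_m(\bh)^2\sum_{\bh \bmod p}K_p(\bh)^4 \ll p^{-r_p(G)} \le H^{-\rho(G)},
\]
by \eqref{eq:parseval} and Lemma~\ref{lem:complete}(ii).
The same holds with $m'$ in place of $m$, and we conclude again by \eqref{eq:poisson} and \eqref{eq:periodic}.
\end{proof}

It remains to raise the degree from $j$ to $d$, which is done by the dilated differencing of \cite{DW26b}.

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
Choose $k \in \{0,\ldots,d-2\}$ maximal subject to $H_k \le B^{1/2}$, and set $H = H_k$ and $j = d-k$.
We take $\mathcal Q$ to consist of all products
\[
 q = m_1\cdots m_k\,q_k,
\]
where $m_i \sim B/H_i$ and $q_k$ is a base modulus for $(j,H)$.
Such a $q$ has at most $d+3$ distinct prime factors, and
\[
 q \asymp R := B\prod_{i=1}^{k+1}\frac{B}{H_i} \le B^d.
\]

We first prove \eqref{eq:Q-count}.
Each $q$ arises from $O(1)$ choices of the primes, and the requirement that the primes in $q_k$ be distinct excludes at most half of the candidates for each of them.
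So $\#\mathcal Q \gg B^{-\ve}R$ in cases (i) and (ii), and $\#\mathcal Q \gg B^{-\ve}R/H$ in case (iii).
Since $B^dT^{-(2^d-2)} = B\prod_{i=1}^{d-1}(B/H_i)$, we have
\[
 \frac{R}{B^dT^{-(2^d-2)}} = \prod_{i=2}^{j-1}\frac{H^{2^i}}{B}.
\]
For $j = 2$ the product is empty.
For $j \ge 3$ the maximality of $k$ gives $H^4 > B$, so all its factors exceed $1$.
This settles cases (i) and (ii).
In case (iii) one of the factors exceeds $H$: either $j = 3$ and $H > B^{1/3}$, so that $H^4/B > H$, or $j \ge 4$ and $H^8/B > H^4$.
Thus \eqref{eq:Q-count} holds in all cases.

Now fix $q \in \mathcal Q$ with its factorization, define $\mathcal P$ and $\rho$ from $q_k$, and put $q_i = m_{i+1}\cdots m_kq_k$.
We claim that for $0 \le i \le k$,
\begin{equation}\label{eq:induction}
 |\Sigma(w,g;q_i)| \ll H_i^{-\rho(G)}
\end{equation}
for every weight $w$ and every $g \in \ZZ[\bx]$ of degree at most $d-i$, where $G$ is the part of degree $d-i$.
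The case $i = k$ is Lemma~\ref{lem:base}.

Assume the claim for some $i \ge 1$, and let $g$ have degree at most $d-i+1$, with part $G$ in that degree.
Write $m = m_i$ and $f(\bx) = w(\bx/B)e(g(\bx)/(mq_i))$.
Cauchy's inequality over the residue classes modulo $m$ gives
\[
 \Big|\sum_{\bx}f(\bx)\Big|^2
 \le m^n\sum_{\bb \bmod m}\Big|\sum_{\bx \equiv \bb \bmod m}f(\bx)\Big|^2
 = m^n\sum_{\bu}\sum_{\bx}f(\bx+m\bu)\overline{f(\bx)}.
\]
Only $|\bu| \le 2B/m \le H_i$ contribute.
The inner sum on the right equals $B^n\Sigma(w_\bu,g_\bu;q_i)$, where
\[
 w_\bu(\by) = w(\by + m\bu/B)\overline{w(\by)}, \qquad
 g_\bu(\bx) = \frac{g(\bx+m\bu) - g(\bx)}{m}.
\]
Here $w_\bu$ is a weight, uniformly in $\bu$.
The polynomial $g_\bu$ has integer coefficients and degree at most $d-i$, and its part of degree $d-i$ is $\bu\cdot\nabla G$.
As $m/B \ll 1/H_i$, the induction hypothesis and Lemma~\ref{lem:directions} give
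\[
 |\Sigma(w,g;q_{i-1})|^2
 \ll \sum_{p \in \mathcal P}H_i^{-n}\sum_{|\bu| \le H_i}H_i^{-r_p(\bu\cdot\nabla G)}
 \ll H_i^{-\rho(G)}.
\]
The lemma is applicable because $d-i+1 \ge 3$ and $H_i \le H < p$ for $p \in \mathcal P$.
Since $H_i = H_{i-1}^2$, this is \eqref{eq:induction} for $i-1$, and the claim follows.

Finally, let $\alpha = a/q + \gamma B^{-d}$ with $|\gamma| \le 1$ and $(a,q) = 1$.
Then $w(\by) = \omega(\by)e(\gamma F(\by))$ is a weight, and $S(\alpha) = B^n\Sigma(w,aF;q)$.
No prime in $\mathcal P$ divides $a$, so $\rho(aF) = \rho(F) \ge n-\sigma$.
The case $i = 0$ of \eqref{eq:induction} now gives \eqref{eq:pointwise}.
\end{proof}

\section{The exceptional set}\label{sec:exceptional}

We can now recover \cite[Proposition~3.1]{DW26b}, by the second moment argument of that paper.
All that matters about the shape of the denominators is recorded in Proposition~\ref{prop:pointwise}.
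The condition that $\nabla F$ does not vanish on the support of $\omega$ is needed neither there nor here.

\begin{proposition}\label{prop:metric}
If $C$ is large enough in terms of $F$ and $\omega$, then for all $1 \le T \le B^{1/2}$ we have
\[
 \meas\{\alpha \in \TT : |S(\alpha)| > CB^nT^{-(n-\sigma)}\} \ll B^{-d+\ve}T^{2^{d+1}-4}.
\]
\end{proposition}

\begin{proof}
Take $\mathcal Q$ from Proposition~\ref{prop:pointwise}, put $\delta = B^{-d}$, and define
\[
 Z(\alpha) = \sum_{q \in \mathcal Q}\frac1q\ \sumstar_{a \bmod q}\mathbf 1_{\|\alpha - a/q\| \le \delta}.
\]
By \eqref{eq:pointwise}, it is enough to bound the measure of the set where $Z$ vanishes.
Each $q \in \mathcal Q$ has boundedly many prime factors, so the mean value of $Z$ is
\[
 \widehat Z(0) = 2\delta\sum_{q \in \mathcal Q}\frac{\varphi(q)}{q} \gg \delta\,\#\mathcal Q.
\]
The other Fourier coefficients are
\[
 \widehat Z(h) = \frac{\sin(2\pi h\delta)}{\pi h}\sum_{q \in \mathcal Q}\frac{c_q(h)}{q},
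\]
where $c_q(h) = \sum_{t \mid (q,h)}t\,\mu(q/t)$ is Ramanujan's sum.
For $h \ne 0$ the divisor bound gives
\[
 \sum_{q \in \mathcal Q}\frac{|c_q(h)|}{q} \le \sum_{t \mid h}\ \sum_{\substack{q \ll B^d\\ t \mid q}}\frac tq \ll |h|^\ve\log B.
\]
By Parseval's identity it follows that
\[
 \widehat Z(0)^2\meas\{Z = 0\} \le \int_{\TT}|Z(\alpha) - \widehat Z(0)|^2\dd\alpha
 \ll (\log B)^2\sum_{h \ge 1}h^{\ve}\min(\delta,h^{-1})^2.
\]
The right side is $O(\delta B^\ve)$.
Hence $\meas\{Z = 0\} \ll B^{d+\ve}(\#\mathcal Q)^{-2}$, and \eqref{eq:Q-count} completes the proof.
\end{proof}

\section{The circle method}\label{sec:circle}

From now on we assume that $n-\sigma \ge 2^{d+1}-3$.
Put $Y = B^{1/6} \ge 2$.
Let $\mathfrak M \subset \TT$ be the union of the arcs $\|\alpha - a/q\| \le YB^{-d}$ over reduced fractions with $q \le Y$, and let $\mathfrak m$ be its complement.
Distinct fractions with denominators at most $2Y$ are at distance at least
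\begin{equation}\label{eq:spacing}
 (2Y)^{-2} > 2YB^{-d}
\end{equation}
from one another.
In particular, the arcs making up $\mathfrak M$ do not overlap.

\subsection{The minor arcs}

In view of Proposition~\ref{prop:metric}, any power saving for $S(\alpha)$ on $\mathfrak m$ will suffice.
We obtain one by summing along a single direction.

\begin{proposition}\label{prop:minor}
There is $\eta = \eta(d,n) \in (0,1/6)$ such that
\[
 \int_{\mathfrak m}|S(\alpha)|\dd\alpha \ll B^{n-d-\eta}.
\]
\end{proposition}

\begin{proof}
We use Weyl's inequality \cite[Lemma~2.4]{Vau97}: if $f(t) = \theta t^d + \cdots$ is a real polynomial and $|\theta - b/s| \le s^{-2}$ with $(b,s) = 1$, then
\begin{equation}\label{eq:weyl}
 \sum_{t=1}^Ne(f(t)) \ll N^{1+\ve}\big(s^{-1} + N^{-1} + sN^{-d}\big)^{1/2^{d-1}}.
\end{equation}
The right side increases with $N$, because $2^{d-1} \ge d$.

Fix $\bv \in \ZZ^n$ with $F(\bv) \ne 0$.
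Given $\alpha \in \mathfrak m$, apply Dirichlet's theorem to $\theta = F(\bv)\alpha$ to find a reduced fraction $b/s$ with $s \le B^d/Y$ and $|\theta - b/s| \le Y/(sB^d)$.
Then $\alpha$ is within $YB^{-d}$ of $b/(sF(\bv))$, which forces $s|F(\bv)| > Y$.
For $N \ll B$, the bound in \eqref{eq:weyl} is therefore $O(B^{1-\kappa})$ with $\kappa = 2^{-d}/6$.

Partition $\ZZ^n$ into progressions $\bx + \ZZ\bv$.
Only $O(B^{n-1})$ of them meet $[-B,B]^n$, each in $O(B)$ consecutive terms.
As a function of $t$, the polynomial $\alpha F(\bx + t\bv)$ has leading term $\theta t^d$, and $\omega((\bx+t\bv)/B)$ has total variation $O(1)$.
Partial summation on each progression gives
\begin{equation}\label{eq:sup}
 |S(\alpha)| \ll B^{n-\kappa} \qquad (\alpha \in \mathfrak m).
\end{equation}

Write $r = n-\sigma$, and take $C$ in Proposition~\ref{prop:metric} so large that $|S| \le CB^n$ everywhere.
For each power of two $T \le B^{1/2}$, consider the set of $\alpha \in \mathfrak m$ with
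\[
 CB^nT^{-r} < |S(\alpha)| \le CB^n(T/2)^{-r}.
\]
By \eqref{eq:sup} it is empty unless $T \gg B^{\kappa/n}$.
By Proposition~\ref{prop:metric}, its contribution to the integral is
\[
 \ll B^{n-d+\ve}T^{2^{d+1}-4-r} \le B^{n-d+\ve}T^{-1}.
\]
On the rest of $\mathfrak m$ we have $|S(\alpha)| \ll B^{n-r/2} \le B^{n-d-1/2}$, as $r \ge 2d+1$.
Summing over $T$ gives the result with $\eta = \kappa/(2n)$.
\end{proof}

\subsection{The major arcs}

Define
\[
 A(q) = \sumstar_{a \bmod q}E_q(aF;\mathbf 0), \qquad
 I(\gamma) = \int_{\RR^n}\omega(\by)e(\gamma F(\by))\dd\by,
\]
and
\begin{equation}\label{eq:factors}
 \mathfrak S = \sum_{q=1}^\infty A(q), \qquad \mathfrak J_\omega = \int_\RR I(\gamma)\dd\gamma.
\end{equation}
The function $\omega(\by)e(\gamma F(\by))$ has gradient $O(1+|\gamma|)$.
If we split $S$ into residue classes modulo $q \le B$, each class gives a Riemann sum of mesh $q/B$ for its integral.
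Hence
\begin{equation}\label{eq:riemann}
 B^{-n}S(a/q + \gamma B^{-d}) = E_q(aF;\mathbf 0)I(\gamma) + O\big(q(1+|\gamma|)/B\big).
\end{equation}
As observed in \cite[Lemma~4.2]{DW26b}, the minor arc estimate itself forces the singular series to converge.

\begin{lemma}\label{lem:tail}
For every $Y \ge 2$ we have $\sum_{q > Y}|A(q)| \ll Y^{-6\eta}$.
\end{lemma}

\begin{proof}
Let $B = Y^6$.
As $I(0) > 0$, we can fix $\gamma_0 \in (0,1)$ with $|I(\gamma)| \gg 1$ for $|\gamma| \le \gamma_0$.
By \eqref{eq:spacing}, the arcs $\|\alpha - a/q\| \le \gamma_0B^{-d}$ with $Y < q \le 2Y$ and $(a,q) = 1$ are disjoint subsets of $\mathfrak m$.
On such an arc, $|E_q(aF;\mathbf 0)| \ll B^{-n}|S(\alpha)| + Y/B$ by \eqref{eq:riemann}.
Averaging over each of the $O(Y^2)$ arcs and adding the results, we obtain
\[
 \sum_{Y < q \le 2Y}|A(q)| \ll B^{d-n}\int_{\mathfrak m}|S(\alpha)|\dd\alpha + \frac{Y^3}{B} \ll Y^{-6\eta}.
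\]
Apply this to $Y,2Y,4Y,\ldots$ and sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Near each point of the support of $\omega$ we may take $F$ as a coordinate.
Consequently $I(\gamma) = \int_\RR\psi(t)e(\gamma t)\dd t$, where $\psi(t)$ is the integral of $\omega$ over the hypersurface $F = t$ against a smooth positive density, and $\psi$ is smooth with compact support.
So $I(\gamma) \ll (1+|\gamma|)^{-2}$, and $\mathfrak J_\omega = \psi(0)$ by Fourier inversion.

The major arcs have total measure $O(Y^3B^{-d})$, and on them the error in \eqref{eq:riemann} is $O(Y^2/B)$.
Using Lemma~\ref{lem:tail}, we deduce that
\[
 B^{d-n}\int_{\mathfrak M}S(\alpha)\dd\alpha
 = \sum_{q \le Y}A(q)\int_{-Y}^YI(\gamma)\dd\gamma + O(Y^5/B)
 = \mathfrak S\,\mathfrak J_\omega + O(B^{-\eta}).
\]
Together with Proposition~\ref{prop:minor}, this proves \eqref{eq:asymptotic}.

Suppose now that $F$ has a nonsingular zero over every completion of $\QQ$.
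Scale the real zero into $(-1,1)^n$, and choose $\omega$ positive at that point and supported close to it.
Then $\mathfrak J_\omega = \psi(0) > 0$.

The function $A$ is multiplicative and $\sum_q|A(q)| < \infty$, so $\mathfrak S$ is the absolutely convergent product over all primes $p$ of the factors
\[
 \sum_{\nu \ge 0}A(p^\nu) = \lim_{\nu \to \infty}p^{-\nu(n-1)}\#\{\bx \bmod p^\nu : F(\bx) \equiv 0 \bmod p^\nu\}.
\]
Each factor is positive, by Hensel's lemma applied at a nonsingular zero scaled into $\ZZ_p^n$.
Hence $\mathfrak S > 0$, and \eqref{eq:asymptotic} gives $N_\omega(B) > 0$ for large $B$.
Every zero counted by $N_\omega(B)$ is nonsingular by the choice of $\omega$, so $F$ has a nonsingular rational zero.
\end{proof}

\end{document}
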